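\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Cnt}{\mathbf{Cnt}}
\newcommand{\PV}{\mathbf{PV}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\smi}{\mathsf{smi}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\pv}[1]{\llbracket #1\rrbracket}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{caution}[theorem]{Caution}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[On compact $\smi$ pseudovarieties]{On the compact strictly meet
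irreducible pseudovarieties arising in $q$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Egri-Nagy, Jackson, Rhodes and
Steinberg that the atoms of $\Cnt(\PV)^+$ correspond to the compact strictly
meet irreducible pseudovarieties, and that there are infinitely many of these.
The proof covers all of their compact examples.
\end{abstract}

\maketitle

\section{Introduction}

Our terminology is that of \cite{qtheor}; the little that is needed is recalled
in Section~\ref{sec:prelim}.

The $\q$-theory of finite semigroups studies the continuous operators on the
lattice $\PV$ of pseudovarieties. The operators that send every pseudovariety
to one containing it form a lattice $\Cnt(\PV)^+$. What are its atoms?
Egri-Nagy, Jackson, Rhodes and Steinberg \cite{EJRS} showed that they are in
bijection with the compact strictly meet irreducible ($\smi$) pseudovarieties.
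Answering part of \cite[Problem~36]{qtheor}, they then produced infinitely many
of these. Namely, if $\bu=\bv$ is one of
\begin{equation}\label{eq:three}
xyx=xyy,\qquad xyx=yyx,\qquad xyx=yxy,
\end{equation}
if $r,s\geq0$, and if $t_1,\dots,t_{r+s}$ are distinct new letters, then
\begin{equation}\label{eq:padded}
t_1\cdots t_r\,\bu\,t_{r+1}\cdots t_{r+s}
=t_1\cdots t_r\,\bv\,t_{r+1}\cdots t_{r+s}
\end{equation}
defines a compact $\smi$ pseudovariety. We reprove this main result of
\cite{EJRS} in full; see Theorems~\ref{thm:atoms} and~\ref{thm:main}. The
results of \cite{EJRS} on the other lattices of $\q$-theory are not our
subject.

The bijection is easy, and we keep the original argument. The work lies in the
examples, where we make three simplifications.

The first concerns $xyx=yxy$. In \cite{EJRS} its canonical forms are reached
through nine lemmas of equational deductions. We keep the first two and replace
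the other seven by one observation: a word that begins and ends with the same
letter can be \emph{rotated} (Lemma~\ref{lem:rotation}). It follows at once
that a connected word of length at least four is a zero for its own letters.

Secondly, \cite{EJRS} distinguishes canonical forms by evaluating them in two
eleven-element semigroups, one found by computer, and by appealing to a result
of Lee on the semigroup $A_0$. We need none of these. We colour the letters
with three colours, according to whether they come before, at or after the
first discrepancy between two words, and look at what one application of the
identity can do. Colourings preserve length, so the passage from
\eqref{eq:three} to \eqref{eq:padded} is immediate, and three free generators
suffice for every $r$ and $s$. That three variables suffice for $xyx=xyy$ is
already observed, without details, just before \cite[Theorem~5.3]{EJRS}. The two
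eleven-element generators are recovered afterwards in Remark~\ref{rem:small}.

Thirdly, the unique cover is built in \cite[Proposition~4.9]{EJRS} from
relatively free nilpotent semigroups and a product indexed by all permutations
of the variables. We obtain it from the factors of a single word
(Proposition~\ref{prop:smi}). This adapts to pseudovarieties a criterion for
varieties given by Gusev, Lee and Vernikov \cite[Proposition~3.7]{GLV}, by means
of the familiar link between isoterms and Rees quotients of free semigroups;
see Perkins \cite{Perkins} and Jackson \cite{Jackson}.

None of the results just cited is assumed in the proofs of the two theorems.

\section{Preliminaries}\label{sec:prelim}

Homomorphisms act on the right and operators on the left.

\subsection{The lattices}
A \emph{pseudovariety} is a class of finite semigroups closed under
subsemigroups, quotients and finite direct products. We write $(S)$ for the one
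generated by a finite semigroup $S$, and $\pv{\bu=\bv}$ for the one defined by an
identity. The pseudovarieties $(S)$ are the \emph{compact} elements of $\PV$,
and every pseudovariety is the directed union of the compact ones below it.

A self-map of $\PV$ is \emph{continuous} if it preserves order and directed
unions. The lattice $\Cnt(\PV)^+$ consists of the continuous maps $\alpha$ with
$\alpha(\V)\geq\V$ for all $\V$, ordered pointwise. Its bottom is the identity
map $1_{\PV}$, and its \emph{atoms} are the covers of $1_{\PV}$.

\subsection{Irreducibility}
Put $\V^*=\bigwedge\{\W\in\PV\mid\W>\V\}$. Then $\V$ is $\smi$ precisely when
$\V^*>\V$, and in this case $\V^*$ is the unique cover of $\V$.

\subsection{Words}
Bold lower case letters denote words, which are nonempty unless we say
otherwise. We write $|\bw|$ for the length of $\bw$ and $\con(\bw)$ for its
\emph{content}, the set of its letters. Literal equality of words is
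written~$\equiv$.

Fix an identity $\bu=\bv$ with $\con(\bu)=\con(\bv)$. A \emph{step} replaces a
factor $\bu\theta$ of a word by $\bv\theta$, or conversely, where $\theta$
substitutes words for letters. Two words are \emph{equivalent}, written
$\bw\sim\bw'$, if a sequence of steps leads from one to the other. This
congruence preserves content and is stable under substitutions, and
$F(A)=A^+/{\sim}$ is the free object on $A$ in the variety defined by
$\bu=\bv$.

\section{Atoms}

The following statement and its proof are those of \cite[Theorem~3.14]{EJRS}.

\begin{theorem}\label{thm:atoms}
The atoms of $\Cnt(\PV)^+$ are in bijection with the compact $\smi$
pseudovarieties. The atom corresponding to $\V$ sends $\V$ to $\V^*$ and fixes
every other pseudovariety.
\end{theorem}

\begin{proof}
For compact $\V$ and arbitrary $\U$, let $P_{\V,\U}$ send $\W$ to $\W\vee\U$ if
$\W\geq\V$, and to $\W$ otherwise. A directed union contains $\V$ only if one of
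its terms does, so $P_{\V,\U}\in\Cnt(\PV)^+$. If $\V$ is also $\smi$, then
$P_{\V,\V^*}$ moves $\V$ to its cover and moves nothing else. It is therefore an
atom, and it determines $\V$.

Conversely, let $\alpha$ be an atom. By continuity it moves some compact $\V$;
put $\U=\alpha(\V)$. Then $1_{\PV}<P_{\V,\U}\leq\alpha$, so $\alpha=P_{\V,\U}$. If
$\V'>\V$ is compact, then $P_{\V',\U}$ lies below $\alpha$ and fixes $\V$. Hence
it is $1_{\PV}$, and so $\U\leq\V'$. Every $\W>\V$ contains such a $\V'$. Thus
$\V^*=\U>\V$.
\end{proof}

\section{$\smi$ pseudovarieties}

For a word $\bu$ with content $A$, let $S(\bu)$ be the finite semigroup obtained
from $A^+$ by collapsing to zero the ideal of words that are not factors
of~$\bu$.

\begin{proposition}\label{prop:smi}
Let $\bu$ and $\bv$ be distinct words with the same content $A$, and suppose that
$\{\bu,\bv\}$ is an entire equivalence class for the identity $\bu=\bv$. Then
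$\V=\pv{\bu=\bv}$ is $\smi$, with unique cover $\V\vee(S(\bu))$.
\end{proposition}

\begin{proof}
The words $\bu$ and $\bv$ are distinct in $S(\bu)$, so $S(\bu)\notin\V$. It
remains to show that every $\W>\V$ contains $S(\bu)$.

The classes containing a word longer than both $\bu$ and $\bv$ form an ideal of
$F(A)$. Collapsing it gives a finite semigroup $T\in\V$, in which the only words
with the value of $\bu$ are $\bu$ and $\bv$. As $\W>\V$, some homomorphism from
$A^+$ to a member $S$ of $\W$ separates $\bu$ from $\bv$. So under the combined
homomorphism $\psi\colon A^+\to T\times S$, no other word has the same image
as~$\bu$.

The same is then true of each factor $\bw$ of $\bu$, since replacing $\bw$ by
another word with the same image would change $\bu$ without changing $\bu\psi$.
Hence $S(\bu)$ is a quotient of $A^+\psi\leq T\times S$, and lies in~$\W$.
\end{proof}

\begin{caution}
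In \cite[Proposition~4.9]{EJRS} the $\smi$ property is asserted for all
nontrivial identities whose sides have equal length and equal content. Some
further hypothesis is needed. Let
\[
\V_d=\pv{x_1\cdots x_6=x_{d+1}\cdots x_6x_1\cdots x_d}\qquad(d=1,2,3).
\]
Cyclic shifts by $2$ and by $3$ generate the shift by $1$, so
$\V_1=\V_2\cap\V_3$. For $d=2,3$, the class of $x_1\cdots x_6$ consists of its
shifts by multiples of $d$, so the semigroup $T$ constructed as above lies in
$\V_d\setminus\V_1$. Thus $\V_1$ is not $\smi$. The identities
\eqref{eq:padded} are not affected.
\end{caution}

\section{Compact $\smi$ pseudovarieties}

A \emph{colouring} is a substitution that sends each letter to one of the three
letters $a,b,c$. Call an identity \emph{$3$-separated} if $F_3=F(\{a,b,c\})$ is
finite and any two inequivalent words have inequivalent images under some
colouring.

\begin{fact}\label{fact:compact}
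For a $3$-separated identity, the finite semigroup $F_3$ generates both the
variety and the pseudovariety that the identity defines.
\end{fact}

\begin{proof}
For finite $A$, the colourings of $A$ embed $F(A)$ in a finite power of $F_3$.
Every finitely generated semigroup satisfying the identity is a quotient of such
an $F(A)$.
\end{proof}

We show that the identities \eqref{eq:three} are $3$-separated. Substituting
$x^2$ for $y$ in any of them gives
\begin{equation}\label{eq:period}
x^4\sim x^5.
\end{equation}

\subsection{$\pv{xyx=xyy}$ and $\pv{xyx=yyx}$}
These are mirror images, so we work with $xyx=xyy$. An occurrence of a letter in
a word is a \emph{repeat} if it is not the first occurrence of that letter. The
next lemma is \cite[Lemma~5.2]{EJRS} with different representatives.

\begin{lemma}\label{lem:reduced}
Every word is equivalent to a \emph{reduced} word, that is, a product
$x_1^{e_1}\cdots x_n^{e_n}$ of powers of distinct letters in which, for each $i$,
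either $e_i\leq2$ or $e_1+\dots+e_i\leq4$.
\end{lemma}

\begin{proof}
We have $xyzx\sim x(yzy)z\sim xyz^3$, and hence
$xyz^2\sim(xyzx)y\sim x(yz^3y)\sim xyz^6$. Since $z^6\sim z^7$ by
\eqref{eq:period}, it follows that
\[
xyzx\sim xyz^3\sim xyz^2.
\]
By $xzx\sim xzz$ and $xyzx\sim xyzz$, a repeat may be replaced by the letter just
before it. Doing this from left to right gives a product of powers of distinct
letters. Now shorten this product by $xyz^3\sim xyz^2$ for as long as possible.
\end{proof}

\begin{lemma}\label{lem:invA}
\begin{enumerate}
\item Equivalent words have the same letters, in the same order of first
occurrence.
\item If $a^kb^lc^m\sim a^kb^{l'}c^{m'}$, where $k,m,m'\geq0$ and $1\leq l<l'$,
then $l\geq2$ and $k+l\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
A step $\bp\bq\bp\leftrightarrow\bp\bq\bq$ exchanges one nonempty string of
repeats for another, and does not alter which of the remaining occurrences are
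repeats. This proves (1). It also shows that a step does not change whether the
first $b$ is directly followed by a repeat. Nor does it change which of the first
four positions hold repeats: either $|\bp|=|\bq|$, or $|\bp\bq|\geq3$ and the
exchanged strings start at position four or later.

In (2), position $k+l+1$ holds a repeat in the second word but not in the first.
Therefore $l\neq1$ and $k+l+1>4$.
\end{proof}

\begin{proposition}\label{prop:A}
The identities $xyx=xyy$ and $xyx=yyx$ are $3$-separated.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduced}, $F_3$ is finite and we need only separate distinct
reduced words $\bu$ and $\bv$. Let $\bp$ be the possibly empty product of the
initial powers on which they agree, and put $k=|\bp|$. At least one of the words,
say $\bu$, has a next power $x^l$. Colour the letters of $\bp$ with $a$, the
letter $x$ with $b$, and all others with $c$. Then $\bu$ becomes $a^kb^lc^m$ for
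some $m\geq0$.

If $\bp$ is not followed by $x$ in $\bv$, the images are inequivalent by
Lemma~\ref{lem:invA}(1). Otherwise $\bv$ becomes $a^kb^{l'}c^{m'}$ with
$l'\neq l$, and by symmetry we may take $l<l'$. As $\bv$ is reduced, $l'\leq2$ or
$k+l'\leq4$. So the images are inequivalent by Lemma~\ref{lem:invA}(2).
\end{proof}

\subsection{$\pv{xyx=yxy}$}
Equivalence now refers to $xyx=yxy$. A word is \emph{closed} if its first and
last letters are the same, and \emph{connected} if it is not a product of two
words with disjoint contents. A single letter counts as both. We say that $\bw$
\emph{absorbs} $\bt$ if $\bt\bw\sim\bw\sim\bw\bt$.

\begin{lemma}[Rotation]\label{lem:rotation}
Let $y$ be a letter of a closed word $\bw$. Then $\bw$ is equivalent to a closed
word of the same length that begins with $y$. If $|\bw|\geq4$, then $\bw$
absorbs~$y$.
\end{lemma}

\begin{proof}
As in \cite[Lemma~5.6]{EJRS}, two steps give
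\[
xyzx\sim yzxyz\equiv y(z\,xy\,z)\sim y(xyzx)y.
\]
Hence $xyzx\sim y^4(xyzx)y^4$, and \eqref{eq:period} shows that $xyzx$ absorbs
$y$. Renaming the letters, $yzxy$ absorbs $z$. The first step above therefore
yields
\[
xyzx\sim(yzxy)z\sim yzxy.
\]
Thus, for letters $x_1,\dots,x_n$ that need not be distinct,
\[
x_1x_2\cdots x_nx_1\sim x_2\cdots x_nx_1x_2
\]
when $n\geq3$; for $n=2$ this is the defining identity. Repeated rotation brings
any letter to the first position, which proves the first claim (it is trivial if
$|\bw|\leq2$). Rotation also brings any letter to the second position, where it
is absorbed if $n\geq3$.
\end{proof}

\begin{lemma}\label{lem:connected}
Connected words $\bu$ and $\bv$ with $\con(\bu)=\con(\bv)$ and
$\min(|\bu|,4)=\min(|\bv|,4)$ are equivalent.
\end{lemma}

\begin{proof}
Let $\bp$ be the longest prefix of $\bu$ that is equivalent to a closed word of
the same length; the first letter is one such prefix. Suppose that
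$\bp\not\equiv\bu$. Since $\bu$ is connected, it has a prefix $\bp\bt y$ with
$y\in\con(\bp)$ and $\bt$ possibly empty. By Lemma~\ref{lem:rotation} we can
rewrite $\bp$, keeping its length, so that it begins with $y$. This makes
$\bp\bt y$ closed, contrary to the choice of $\bp$.

So we may assume that $\bu$ is closed, and likewise $\bv$. If both have length at
least four, each absorbs the other, and $\bu\sim\bu\bv\sim\bv$. The shorter closed
words have the forms $x$, $x^2$, $x^3$ and $xyx$, and for these the claim amounts
to $xyx\sim yxy$.
\end{proof}

\begin{lemma}\label{lem:invB}
Any word over $\{a,b,c\}$ equivalent to $a^kb^lc^m$ has the form
$a^{k'}b^{l'}c^{m'}$ with $\min(l',4)=\min(l,4)$. Here exponents may be zero.
\end{lemma}

\begin{proof}
In a word of this form, a factor $\bp\bq\bp$ is a power of one letter. So is
$\bq\bp\bq$, and the two exponents are both three or both at least four.
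\end{proof}

\begin{proposition}\label{prop:B}
The identity $xyx=yxy$ is $3$-separated.
\end{proposition}

\begin{proof}
By splitting for as long as possible, we can write any word as a product of
connected words with pairwise disjoint contents. Over three letters there are at
most three such factors, so $F_3$ is finite by Lemma~\ref{lem:connected}.

Let $\bu\equiv\bu_1\bu_2\cdots$ and $\bv\equiv\bv_1\bv_2\cdots$ be factored in
this way, and suppose that their images under every colouring are equivalent. We
show by induction that the factors match up to equivalence, so that
$\bu\sim\bv$. Assume that $\bu_j\sim\bv_j$ for $j<i$ and that one of the words,
say $\bu$, has an $i$th factor. Colour the letters of the first $i-1$ factors
with $a$, those of $\bu_i$ with $b$, and all others with $c$. Then $\bu$ becomes
$a^kb^lc^m$ with $l=|\bu_i|$. By Lemma~\ref{lem:invB}, $\bv$ becomes
$a^{k'}b^{l'}c^{m'}$ with $\min(l',4)=\min(l,4)$.

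It follows that $\bv_i$ exists and starts with a letter of colour $b$. Being
connected, it cannot change colour, so $\con(\bv_i)\subseteq\con(\bu_i)$.
Exchanging the roles of $\bu$ and $\bv$ gives equality. Hence $l'=|\bv_i|$, and
$\bu_i\sim\bv_i$ by Lemma~\ref{lem:connected}.
\end{proof}

\subsection{Infinitely many atoms}
The description \eqref{eq:middle} in the following proof is also the starting
point of \cite[Lemma~5.18]{EJRS}.

\begin{theorem}\label{thm:main}
For each identity in \eqref{eq:three} and all $r,s\geq0$, the pseudovariety
defined by \eqref{eq:padded} is compact and $\smi$. Both it and the corresponding
variety are generated by the relatively free semigroup on three generators.
Different values of $r+s$ give different pseudovarieties, so $\Cnt(\PV)^+$ has
infinitely many atoms.
\end{theorem}

\begin{proof}
Write $\sim$ for equivalence under the chosen identity $\bu=\bv$, and
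$\sim_{r,s}$ for equivalence under \eqref{eq:padded}. A step for
\eqref{eq:padded} is just a step for $\bu=\bv$ with at least $r$ letters to its
left and at least $s$ to its right. So words of length less than $r+s+3$ admit no
step, and whenever $|\bp|=|\bp'|=r$ and $|\bq|=|\bq'|=s$ we have
\begin{equation}\label{eq:middle}
\bp\bw\bq\sim_{r,s}\bp'\bw'\bq'
\quad\Longleftrightarrow\quad
\bp\equiv\bp',\quad\bw\sim\bw',\quad\bq\equiv\bq'.
\end{equation}

A step applied to a word of length three must substitute letters for letters, so
$\{\bu,\bv\}$ is a $\sim$-class by inspection. By \eqref{eq:middle}, the two sides
of \eqref{eq:padded} form a $\sim_{r,s}$-class. The pseudovariety is therefore
$\smi$ by Proposition~\ref{prop:smi}.

Next, $\bu=\bv$ is $3$-separated by Propositions~\ref{prop:A} and~\ref{prop:B},
and we claim that \eqref{eq:padded} is too. By \eqref{eq:middle} there are only
finitely many $\sim_{r,s}$-classes over three letters. Take two words that are not
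$\sim_{r,s}$-equivalent, and note that distinct words can always be kept distinct
by a colouring. If one of the two has length at most $r+s$, such a colouring keeps
them inequivalent. Otherwise one of the three conditions on the right of
\eqref{eq:middle} fails, and some colouring preserves that failure. This proves
the claim, and Fact~\ref{fact:compact} gives compactness and the stated generator.

Finally, colour the two sides of \eqref{eq:padded} so that they remain distinct.
The resulting words admit no step for an identity with a larger value of $r+s$,
so the finite generator belonging to that identity fails \eqref{eq:padded}. Thus
the pseudovarieties differ, and Theorem~\ref{thm:atoms} supplies infinitely many
atoms.
\end{proof}

\begin{remark}\label{rem:small}
The eleven-element semigroups $\mathbf B$ and $\mathbf C$ of
\cite[Tables~1 and~2]{EJRS} satisfy $xyx=xyy$ and $xyx=yxy$, respectively. By the
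proofs of Propositions~\ref{prop:A} and~\ref{prop:B}, they generate the
corresponding varieties as soon as Lemmas~\ref{lem:invA} and~\ref{lem:invB},
respectively, hold with their identities in place of $\sim$. This can be read off
the tables, whose element names we use.

In $\mathbf B$, the set $\{8,3,10\}$ is a two-element left zero semigroup with an
identity adjoined, which gives Lemma~\ref{lem:invA}(1). The elements $8$ and $1$
are idempotent. The product $8\cdot0^j\cdot1$ is $3$ for $j=1$ and $10$ for
$j\geq2$, while $0^j\cdot1$ is $3,5,7$ for $j=1,2,3$ and $6$ for $j\geq4$. This
gives Lemma~\ref{lem:invA}(2).

In $\mathbf C$, multiply an identity $a^kb^lc^m=\bw$ by $a$ on the left and $c$ on
the right, and give $a$ and $c$ the idempotent values $1$ and $3$. As
$1\cdot3=5$ and $3\cdot1$ is the zero element $0$, the choices $b=1$ and $b=3$ show
that $\bw$ has no factor $ba$, $ca$ or $cb$. For $l=0,1,2,3$ and $l\geq4$, the
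values of $1\cdot b^l\cdot3$ are $5,0,10,5,0$ when $b=2$, and $5,5,0,0,0$ when
$b=5$. Together these determine $\min(l,4)$, which gives Lemma~\ref{lem:invB}. We
thus also recover \cite[Theorems~5.3 and~5.16]{EJRS}.
\end{remark}

We have not addressed the description of all compact $\smi$ pseudovarieties,
asked for in \cite[Problem~5.19]{EJRS}. Theorem~\ref{thm:main} suggests a more
modest question.

\begin{problem}
Is there an $n$ such that every compact $\smi$ pseudovariety is generated by an
$n$-generated semigroup?
\end{problem}

\end{document}
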